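\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\O{\mathcal{O}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\Prob{\mathbb{P}}

\begin{document}

\title{Optimal random generation of subgroups of a free group\\ with given size and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a free group of finite rank $r\ge2$, and measure a finitely generated
subgroup by the number of vertices of its Stallings graph. We give an
algorithm which, for every $n$ and every feasible $k$, draws exactly
uniformly one of the $S_{n,k}$ subgroups of size $n$ and rank $k$. It takes
expected time $\O(n)$ on words of $\O(\log n)$ bits, precomputation
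included, and it reads $\log_2S_{n,k}+\O(1)$ random bits on average. Both
bounds are uniform in $k$. The first is optimal up to a constant factor, the
second up to an additive constant. The same bounds hold when the rank is left
free, which lowers the bit cost of that problem from $\O(n^2\log^2n)$ to
$\O(n\log n)$. We also determine $S_{n,k}$ within a polynomial factor, for
all $k$.
\end{abstract}

\bigskip

Stallings \cite{St} showed that a finitely generated subgroup of a free group
is described by a canonical finite graph. The number of vertices of this
graph is a natural size for the subgroup. One would like to draw a uniform
subgroup of a given size, and to do so for a prescribed isomorphism type,
that is, for a prescribed rank.

Bassino, Nicaud and Weil \cite{BNW} solved the first problem by drawing $r$
partial injections with the recursive method. Their algorithm performs
$\O(n)$ arithmetic operations on average, but on integers of about $n\log n$
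bits, and its bit cost is $\O(n^2\log^2n)$. This is still the bound in their
survey \cite{survey}, and we know of no later improvement for subgroups.
Since it labels the vertices, the algorithm also needs at least about
$rn\log_2n$ random bits, whereas its output has entropy about
$(r-1)n\log_2n$. For the second problem, the same paper treats the largest
possible rank (finite index) and asks for an efficient algorithm when the
rank is a fixed integer $k$. Its authors later gave a polynomial time sampler
by size and isomorphism type for subgroups of the modular group
\cite{modular}.

Our main result, Theorem~\ref{main}, settles both problems. For every rank
$k$, which may depend on $n$ in any way, a uniform subgroup of size $n$ and
rank $k$ can be drawn in expected linear time on a machine with words of
logarithmic length. The expected number of random bits exceeds the entropy of
the output by at most a constant. The same holds without the condition on the
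rank.

We work with the kernel of the graph, in the tradition of Wright \cite{Wr}.
We first draw a short vector of statistics, the profile, and only then build
the object. This plan has a long history; see Devroye \cite{De12}, Sportiello
\cite{Sp}, and Carayol and Rotondo \cite{CR}. Bodini and Durand use it to
obtain samplers that read $(1+o(1))$ times the entropy, for structures related
to set partitions and for context-free trees \cite{BD25,BD26}. Stallings
graphs are unlabeled and must be connected, and these results do not cover
them. The work specific to our problem consists in a product formula for the
weight of a profile, in concentration and connectedness estimates valid for
all ranks, and in an order of the random choices under which rejections waste
only $\O(1)$ bits.

Section~\ref{sec:notions} states the theorem and outlines the method.
Section~\ref{sec:enum} contains the enumeration and the two estimates.
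The algorithm is described and analyzed in Section~\ref{sec:algo}, and adapted
to an unspecified rank in Section~\ref{sec:free}. We end with some questions.

\medskip

The rank $r\ge2$ of the ambient group is fixed, and $q=2r-1$. Implied
constants depend only on $r$. We write $[\mathcal P]$ for $1$ if $\mathcal P$
holds and $0$ otherwise, and we put $L=\lceil\log_2n\rceil$. We assume that
$n$ is large, since finitely many inputs can be handled by listing the
subgroups.

\section{Basic notions and outline of the method}\label{sec:notions}

\subsection{Stallings graphs and diagrams}

Let $A$ be a basis of the free group and let $\tilde A=A\cup A^{-1}$. An
\emph{$A$-graph} is a finite directed graph with edges labeled in $A$, in
which the edges carrying any given letter form a partial injection. An edge
labeled $a$ is read backwards as $a^{-1}$. The \emph{type} of a vertex is the
set of letters of $\tilde A$ that can be read from it, and its \emph{degree}
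is the cardinality of its type. A rooted $A$-graph is \emph{admissible} if it
is connected and all vertices other than the root have degree at least 2.

Finitely generated subgroups correspond bijectively to isomorphism classes of
admissible graphs \cite{St}. The \emph{size} of a subgroup is the number $n$
of vertices of its graph. It has rank $k$ if and only if the graph has
\[ m=n+k-1 \]
edges. For $n\ge2$ the possible ranks are $1\le k\le(r-1)n+1$: all are
obtained by adding loops to a cycle labeled $a^n$. Let $S_{n,k}$ be the number
of subgroups of size $n$ and rank $k$, and let $S_n=\sum_kS_{n,k}$.

A \emph{diagram} consists of a root with a non-empty type
$T_0\subseteq\tilde A$, of vertices $1,\dots,V$ with types of cardinality at
least 3, and of a perfect matching of the slots. Here a \emph{slot} of
\emph{color} $s$ is a pair formed by a vertex and a letter $s$ of its type.
The matched pairs are called \emph{arcs}, and we require their number to be
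$K=V+k$. Since $2K>3V$, we have
\[ V\le2k,\qquad k\le K\le3k. \]

The \emph{colors} of a non-empty reduced word are its first letter and the
inverse of its last letter. Orient the arcs by any fixed rule. A
\emph{filling} assigns to each arc from a slot of color $s$ to a slot of color
$t$ a reduced word with colors $(s,t)$, the total length being $m$. Replacing
each arc by a path that spells its word gives an $A$-graph with $n$ vertices
and $m$ edges. This graph is admissible if and only if the diagram is
connected.

Conversely, suppressing the non-root vertices of degree 2 in an admissible
graph and numbering the remaining non-root vertices gives a filled diagram. A
connected rooted $A$-graph has no non-trivial automorphism, so the $V!$
numberings give distinct filled diagrams. We therefore give each filled
diagram the \emph{weight} $1/V!$. The connected ones have total weight
$S_{n,k}$. Let $Z$ be the total weight of all of them.

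\subsection{Model of computation and main theorem}

We use a RAM with words of $\O(\log n)$ bits. One step is a memory access, an
arithmetic operation on words, the computation of the binary length of a word,
or the reading of at most one word of fair random bits.

\begin{theorem}\label{main}
There is an algorithm which, given $n\ge2$ and $1\le k\le(r-1)n+1$, returns the
Stallings graph of an exactly uniform subgroup of size $n$ and rank $k$. On
average, and uniformly in $k$, it takes $\O(n)$ steps, precomputation
included, and reads at most $\log_2S_{n,k}+\O(1)$ random bits.

Likewise, a uniform subgroup of size $n$ can be drawn with $\O(n)$ steps and
$\log_2S_n+\O(1)$ random bits on average.
\end{theorem}

Writing the graph takes at least $n$ steps. A run that reads $t$ bits has
probability $2^{-t}$, which cannot exceed the probability of its output. So
every exact sampler reads at least $\log_2S_{n,k}$ bits, respectively
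$\log_2S_n$ bits, and both bounds of the theorem are optimal.

Under the logarithmic cost convention, a step can be carried out at cost
$\O(\log n)$: cut words into boundedly many digits of $\frac14\log_2n$ bits
and tabulate the operations on digits, in time $o(n)$. The bit cost is thus
$\O(n\log n)$. For subgroups of size $n$ this is optimal too, because
$\log S_n$ is of order $n\log n$.

\subsection{Strategy}

A trial of the algorithm has three stages. The first draws the profile of a
filled diagram. It handles $\O(\log n)$ bits of information and fails with
probability $\O(1/\log n)$. The second draws just enough to decide whether the
diagram is connected. It handles $\O(k)$ bits and fails with probability
$\O(1/k)$. The third completes the graph and never fails. In both rejections
the product of the two quantities is bounded, and this is the source of the
term $\O(1)$ in Theorem~\ref{main}.

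\section{Enumeration of filled diagrams}\label{sec:enum}

\subsection{Stems and profiles}

A reduced word with first letter $s$ is uniquely of the form $s^{2i}\omega$,
where $\omega$ begins with $s$ but not with $sss$. We call $i$ its
\emph{padding} and $\omega$ its \emph{stem}. A word and its stem have the same
colors.

\begin{lemma}\label{stems}
The number of stems with colors $(s,t)$ and length $\ell$ is $[t=s^{-1}]$ if
$\ell=1$, it is $[t\ne s]$ if $\ell=2$, and it is $(q-1)q^{\ell-3}$ if
$\ell\ge3$. The number $R_\ell(s,t)$ of reduced words with colors $(s,t)$ and
length $\ell$ differs from $q^{\ell-1}/(q+1)$ by at most $1$.
\end{lemma}

\begin{proof}
The cases $\ell\le2$ are clear. For $\ell\ge3$, choose the letters in
positions $\ell-1,\dots,3$ from right to left, in $q$ ways each. Let $s'$ be
the third letter. The second letter must avoid $s^{-1}$ and $s'^{-1}$ if
$s'\ne s$, and it must avoid $s^{-1}$ and $s$ if $s'=s$. In both cases $q-1$
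letters remain. It follows that $R_\ell=R_{\ell-2}+(q-1)q^{\ell-3}$, and
$q^{\ell-1}/(q+1)$ satisfies the same recurrence.
\end{proof}

The \emph{class} $c$ of a filled arc whose stem has length $\ell$ consists of
its \emph{level} $\kappa_c=\min(\ell,3)$ and of the unordered pair of its
colors. Its \emph{excess} is $\ell-\kappa_c$. Only the classes allowed by
Lemma~\ref{stems} are considered. We let $c_s\in\{0,1,2\}$ be the number of
ends of color $s$ in class $c$.

The \emph{profile} $x$ of a filled diagram records the type $T_0$ of the root
and the following \emph{coordinates}: the number $v_T$ of non-root vertices of
each type $T$, the number $p_c$ of arcs of each class $c$, the total padding
$i$ and the total excess $j$. Put
\[ V=\sum_Tv_T,\qquad K=\sum_cp_c,\qquad N=\sum_{\kappa_c=3}p_c,\qquad
   h_s=\sum_cc_sp_c, \]
and let $N'$ be the number of arcs whose two colors are equal. The profiles
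are the solutions in non-negative integers of
\begin{equation}\label{system}
h_s=[s\in T_0]+\sum_{T\ni s}v_T\quad(s\in\tilde A),\qquad K-V=k,\qquad
\sum_c\kappa_cp_c+2i+j=m
\end{equation}
such that $N\ge1$ or $j=0$. There are at most $n^d$ profiles, all ranks taken
together, for a constant $d$.

\begin{proposition}\label{weight}
With the convention $\binom{-1}0=1$, the filled diagrams of profile $x$ have
total weight
\[ w(x)=\frac{\prod_sh_s!}{2^{N'}\prod_Tv_T!\prod_cp_c!}
   \binom{K+i-1}{i}\binom{N+j-1}{j}(q-1)^Nq^j. \]
\end{proposition}

\begin{proof}
The types can be assigned in $V!/\prod v_T!$ ways. Take $p_c$ distinguishable
arcs of each class $c$, with distinguishable ends, and attach the ends to the
slots by a color-preserving bijection. There are $\prod h_s!$ such bijections,
and each matching with classes arises from $2^{N'}\prod p_c!$ of them. It
remains to share the padding among the $K$ arcs, to share the excess among the
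$N$ arcs of level 3, and to choose the stems by Lemma~\ref{stems}.
\end{proof}

The proof also shows the following. Draw a filled diagram with probability
proportional to its weight. Given its profile, the diagram is obtained, up to
the numbering of vertices, from a uniform color-preserving bijection between
ends and slots.

\subsection{Concentration of the profile}

We first define a real vector $\bar x$ near which the weight concentrates.
Let $P(y)=(1+y)^{2r}-1-2ry$, the sum of $y^{|T|}$ over the types with
$|T|\ge2$. The quantity
\[ \bar k=n\Big(\frac{yP'(y)}{2P(y)}-1\Big) \]
increases from $0$ to $(r-1)n$ as $y$ runs through $(0,\infty)$. It is within
$\O(1/n)$ of these limits at $y=n^{-2}$ and $y=n^2$. Bisection therefore
yields a rational $y\in[n^{-2},n^2]$, with $\O(\log n)$ bits, such that
$\bar k\ge\frac12$ and $|\bar k-k|\le2$. Put
\[ z=\frac y{(1+y)^q-1}<\frac1q,\qquad \alpha=\frac n{P(y)},\qquad
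   \beta=\frac{\alpha y^2(1-qz)^2}{z^2(1-z^2)}. \]
For a linear form $f$ in the coordinates, we write $\bar f$ for $f(\bar x)$.
Let $\bar v_T=\alpha y^{|T|}$. Let $\bar p_c=\beta z^{\kappa_c}$ at levels 1
and 2. At level 3 let $\bar p_c=\beta(q-1)z^3/(1-qz)$, divided by 2 if the two
colors are equal. Finally let
\[ \bar\imath=\frac{z^2}{1-z^2}\bar K,\qquad \bar\jmath=\frac{qz}{1-qz}\bar N. \]
All these numbers lie between $n^{-\O(1)}$ and $\O(n)$.

Let $\phi(z)=z+qz^2+(q^2-1)z^3/(1-qz)=z(1-z^2)/(1-qz)$. For every $s$,
\[ \bar h_s=\beta\phi(z)=\alpha y^2(1-qz)/z=\sum_{T\ni s}\bar v_T. \]
We call this common value $\bar h$, so that $\bar K=r\bar h$. Moreover
$\bar K-\bar V=\sum_T(|T|/2-1)\bar v_T=\bar k$, and
\[ \sum_c\kappa_c\bar p_c+2\bar\imath+\bar\jmath
   =\bar K\,\frac{z\phi'(z)}{\phi(z)}+2\bar\imath
   =\frac{\bar K}{1-qz}=\frac{\alpha yP'(y)}2=n+\bar k. \]
Thus $\bar x$ satisfies \eqref{system} up to bounded errors.

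Let $W=\max_xw(x)$ and $\Phi=\alpha^kz^{-m}e^{-\bar k}$. Let $\rho(x)$ be the
maximum of $|\sqrt{x_u}-\sqrt{\bar x_u}|$ over all coordinates $u$.

\begin{theorem}\label{concentration}
Uniformly in $k$, we have $\ln W=\ln\Phi+\O(\ln n)$, and every profile
satisfies $\rho(x)^2=\O\big(\ln(W/w(x))+\ln n\big)$.
\end{theorem}

The proof needs a profile close to $\bar x$. We get it by a classical
proximity argument of integer programming, see \cite{CGST}.

\begin{lemma}\label{near}
Some profile has all its coordinates within $\O(1)$ of those of $\bar x$.
\end{lemma}

\begin{proof}
Consider first a system $Mx=b$, with $M$ a fixed integer matrix, which has a
solution in non-negative integers and is satisfied by $\bar x$ up to bounded
errors. Choose such a solution $x$ so that $e=x-\lfloor\bar x\rfloor$ has least
$\ell^1$-norm. Then $Me$ belongs to a fixed finite set. No other integer vector
$e'$ with $Me'=Me$ lies coordinatewise between $0$ and $e$, since
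$\lfloor\bar x\rfloor+e'$ would be a closer solution. By Dickson's lemma,
applied in each orthant, only finitely many vectors $e$ have these properties.
So $x=\bar x+\O(1)$.

Suppose some profile has $p_c\ge1$ for a class $c$ of level 3. Apply the above
to \eqref{system}, with the root type of that profile and the unknown $p_c-1$
in place of $p_c$. The solution obtained is a profile.

Otherwise all profiles have $N=j=0$. Fix the root type of one of them, and let
$x=\bar x+\O(1)$ solve \eqref{system}. It has $N=0$, since otherwise it would
be a profile with $N\ge1$. It has $j\le1$, since otherwise we would obtain
such a profile by raising one arc to level 3 and decreasing $j$. Hence $\bar N$
and $\bar\jmath$ are bounded, and the first paragraph applies to
\eqref{system} together with the equations $N=j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{concentration}]
Let $\F^+$ be the list of the forms $h_s$, $K+i$, $N+j$, and let $\F^-$ be the
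list of the forms $v_T$, $p_c$, $K$, $i$, $N$, $j$. Put
$\theta=\frac K{K+i}\cdot\frac N{N+j}$, where the second factor is $1$ if
$N=0$. Then
\[ w(x)=\theta\,2^{-N'}(q-1)^Nq^j\prod_{\F^+}f!\Big/\prod_{\F^-}f!. \]
Write $f!=e^{-\bar f}\bar f^{\,f}/\pi_f$, so that $\pi_f$ is a Poisson
probability. The exponentials contribute $e^{-\bar k}$. The powers, multiplied
by $2^{-N'}(q-1)^Nq^j$, contribute
\[ \bar h^{2K}\cdot\frac{y^{|T_0|-2K}}{\alpha^V}\cdot
   \frac{(1-qz)^N}{\beta^Kz^{\sum\kappa_cp_c}}\cdot
   \frac1{(1-z^2)^Kz^{2i}}\cdot\frac1{(1-qz)^Nz^j}
   =\alpha^ky^{|T_0|}z^{-m}, \]
because $\bar h^2=\alpha\beta y^2(1-z^2)$. Therefore
\begin{equation}\label{poisson}
w(x)=\Phi\,y^{|T_0|}\,\theta\prod_{\F^-}\pi_f\Big/\prod_{\F^+}\pi_f.
\end{equation}
Let $D(u|\nu)=u\ln(u/\nu)-u+\nu$ and $D_f=D(f(x)|\bar f)$. By Stirling's
formula,
\begin{equation}\label{delta}
\ln w(x)=\ln\Phi-\Delta(x)+\O(\ln n),\qquad
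\Delta(x)=\sum_{\F^-}D_f-\sum_{\F^+}D_f.
\end{equation}
We use three elementary facts. First, $D(u|\nu)\ge(\sqrt u-\sqrt\nu)^2$.
Second, in our range of values, a bounded change of $u$ changes $D(u|\bar f)$
by $\O(\ln n)$. Third, if $u=\sum u_a$ and $\nu=\sum\nu_a$, then
\[ \sum_aD(u_a|\nu_a)=D(u|\nu)+\sum_aD(u_a|u\nu_a/\nu). \]
In particular $D$ is subadditive. The third fact shows that the quantities
\begin{gather*}
E_v=\sum_TD_{v_T}-D_V,\qquad E_p=\sum_cD_{p_c}-D_K,\qquad
E_h=\sum_sD_{h_s}-2D_K,\\
E_i=D_K+D_i-D_{K+i},\qquad E_j=D_N+D_j-D_{N+j}
\end{gather*}
are non-negative. We have
\begin{equation}\label{split}
\Delta(x)=(D_V-D_K)+(E_v-E_h)+E_p+E_i+E_j.
\end{equation}
We now prove three inequalities.

\smallskip\noindent
(a) \emph{$D_V-D_K\ge D_V/11-\O(\ln n)$.} The function
$D(u|\bar V)-D(u+\bar k|\bar V+\bar k)$ vanishes at $u=\bar V$, and so does
its derivative. Its second derivative is $\bar k/(u(u+\bar k))$. This is at
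least $1/(11u)$ on $(0,10\bar k]$, while the second derivative of
$D(u|\bar V)$ is $1/u$. Both $V\le2k$ and $\bar V\le2\bar k$ are at most
$10\bar k$. Integrate twice and use $|K-(V+\bar k)|\le2$.

\smallskip\noindent
(b) \emph{$E_v\ge E_h-\O(1)$.} This is an elementary case of what is called
entropic independence in \cite{AJKPV}. The numbers $\lambda_s=rh_s/K$ have
mean 1, and $E_h=\sum_sh_s\ln\lambda_s$. Let
$\lambda_T=\prod_{s\in T}\lambda_s$ and $\nu_T=V\bar v_T/\bar V$. As $\nu_T$
depends only on $|T|$, Maclaurin's inequality gives
$\sum\nu_T\lambda_T\le\sum\nu_T$. Hence
\[ 0\le\sum_TD(v_T|\nu_T\lambda_T)\le E_v-\sum_Tv_T\ln\lambda_T
   =E_v-E_h+\sum_{s\in T_0}\ln\lambda_s, \]
and $\lambda_s\le2r$.

\smallskip\noindent
(c) \emph{$E_h\le2E_p$.} Subadditivity gives
$D(h_s|K/r)\le\sum_cc_sD(p_c|K\bar p_c/\bar K)$. Sum over $s$.

\smallskip
By \eqref{split}, (a) and (b), we have $\Delta(x)\ge-\O(\ln n)$ for all
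profiles. The profile of Lemma~\ref{near} has $\Delta(x)=\O(\ln n)$. With
\eqref{delta}, this proves the first assertion. It also shows that
$\Delta(x)=\O(\Lambda)$, where $\Lambda=\ln(W/w(x))+\ln n$.

Now \eqref{split} and (a)--(c) show in turn that $D_V$, $E_p$, $E_i$, $E_j$,
then $D_K$ and $E_h$, and then $E_v$ are $\O(\Lambda)$. So $D_f=\O(\Lambda)$,
and $|\sqrt f-\sqrt{\bar f}|=\O(\sqrt\Lambda)$, when $f$ is $v_T$, $p_c$, $K$
or $N$. It remains to treat $i$ and $j$.

Since $E_i\ge D(i|z^2(K+i))$, we have
$\sqrt i=z\sqrt{K+i}+\O(\sqrt\Lambda)$. Also
$\sqrt{\bar\imath}=z\sqrt{\bar K+\bar\imath}$. The triangle inequality in the
plane gives
\[ |\sqrt i-\sqrt{\bar\imath}|\le
   z|\sqrt K-\sqrt{\bar K}|+z|\sqrt i-\sqrt{\bar\imath}|+\O(\sqrt\Lambda), \]
and $z\le\frac13$, so $|\sqrt i-\sqrt{\bar\imath}|=\O(\sqrt\Lambda)$. If
$qz\le\frac12$, the same argument works for $j$, with $N$ and $\sqrt{qz}$ in
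place of $K$ and $z$. If $qz>\frac12$, then
\[ \bar\jmath\ge\bar N=\frac{(q^2-1)z^2}{1-z^2}\bar K\ge\tfrac29\bar K. \]
As $\bar p_c,\bar\imath\le\bar K$, the last equation of \eqref{system} gives
$|j-\bar\jmath|=\O(\sqrt{\Lambda\bar\jmath}+\Lambda)$. Hence
$|\sqrt j-\sqrt{\bar\jmath}|=\O(\sqrt\Lambda)$.
\end{proof}

Call a profile \emph{central} if $\rho(x)\le L$. By the theorem there is a
constant $\delta>0$ such that
\begin{equation}\label{tail}
w(x)\le We^{-\delta L^2}\qquad\text{if $x$ is not central.}
\end{equation}

\subsection{Connectedness}

\begin{theorem}\label{connected}
Draw a filled diagram with probability proportional to its weight. It is
disconnected with probability $\O(1/k)$, and it is connected with probability
bounded away from $0$.
\end{theorem}

We use a colored version of the usual first moment argument for the
configuration model.

\begin{lemma}\label{config}
Consider $K$ arcs with two ends each, a root with between $1$ and $2r$ slots,
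and further vertices with between $3$ and $2r$ slots. Slots and ends are
colored with at most $2r$ colors, and there are $h_s$ slots and $h_s$ ends of
color $s$. Let $\epsilon>0$ be fixed. Suppose that, for any two colors, equal
or not, at least $\epsilon K$ vertices carry both. Then a uniform
color-preserving bijection between ends and slots gives a disconnected graph
with probability $\O_\epsilon(1/K)$.
\end{lemma}

\begin{proof}
If the graph is disconnected, some non-empty set $X$ of vertices and arcs is a
union of components and has $\gamma\le K$ slots. For each color $s$, it has the
same number $\gamma_s$ of slots and of ends. A given set $X$ with these counts
is a union of components with probability
$\prod_s\binom{h_s}{\gamma_s}^{-1}$.

Suppose first that $\gamma$ is bounded. Then $X$ has $\gamma/2$ arcs and at
most $\gamma/3$, hence at most $\gamma/2-1$, non-root vertices. There are
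$\O(K^{\gamma-1})$ such sets, and each has probability
$\O_\epsilon(K^{-\gamma})$. They contribute $\O_\epsilon(1/K)$.

In general, let $H$ be the binary entropy function, with natural logarithms,
and let $\mathcal H=\sum_sh_sH(\gamma_s/h_s)$. Choose uniformly a set of
vertices with slot counts $(\gamma_s)$, and let $\tau_v$ be the probability
that it contains $v$. The logarithm of the number of such sets is at most
$\sum_vH(\tau_v)$. Share the term of each non-root vertex among its slots. The
mean of $\tau_v$ over the slots of color $s$ is $\gamma_s/h_s$, so concavity
bounds the sum by $\ln2+\mathcal H/3$. In the same way there are at most
$e^{\mathcal H/2}$ sets of arcs. Stirling's formula gives
$\binom{h_s}{\gamma_s}^{-1}=\O(\gamma e^{-h_sH(\gamma_s/h_s)})$. So the vector
$(\gamma_s)$ contributes $\O(\gamma^{2r}e^{-\mathcal H/6})$.

Let $\eta=\min(1/(2r),\epsilon/2)$. There are colors $s$ and $t$ with
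$\gamma_s\ge\eta\gamma$ and $h_t-\gamma_t\ge\eta\gamma$. Among the vertices
that carry both, either $\epsilon K/2$ lie outside $X$, and then
$h_s-\gamma_s\ge\eta\gamma$, or $\epsilon K/2$ lie in $X$, and then
$\gamma_t\ge\eta\gamma$. So some color $s$ satisfies
$\min(\gamma_s,h_s-\gamma_s)\ge\eta\gamma$. It follows that
\[ \mathcal H\ge\eta\gamma\ln\frac{h_s}{\eta\gamma}
   \ge\eta\gamma\ln\max(2,K/\gamma). \]
If $\gamma\ge6/\eta$, this gives
$e^{-\mathcal H/6}\le(\gamma/K)\,2^{1-\eta\gamma/6}$. There are
$\O(\gamma^{2r})$ vectors with sum $\gamma$, and summing over $\gamma$ gives
$\O_\epsilon(1/K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
Suppose that $k>n^{1/3}$. By \eqref{tail}, the profile is central with
probability $1-\O(1/n)$. Since $\bar k=\sum(|T|/2-1)\bar v_T$, there is a
cardinality such that $\bar v_T$ is of order $k$ for all types $T$ of that
cardinality. As $k$ is much larger than $L^2$, the same is true of $v_T$ in a
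central profile. Any two colors lie in one of these types. Thus
Lemma~\ref{config} applies, with $\epsilon$ depending only on $r$.

Suppose now that $k\le n^{1/3}$, and fix a diagram. By Lemma~\ref{stems}, the
number of words of length $\ell$ for an arc $e$ is
$(1+\xi_{e,\ell})q^{\ell-1}/(q+1)$, where $|\xi_{e,\ell}|\le(q+1)q^{1-\ell}$.
The number of fillings is therefore
\[ \binom{m-1}{K-1}\frac{q^{m-K}}{(q+1)^K}\;
   \mathbb E\prod_e(1+\xi_{e,\ell_e}), \]
where $(\ell_e)$ is a uniform composition of $m$ into $K$ positive parts. Any
$u<K$ given parts take prescribed values with probability at most
$\binom{m-u-1}{K-u-1}/\binom{m-1}{K-1}\le(K/m)^u$. Expanding the product, we
find that the expectation differs from $1$ by at most
\[ \sum_{1\le u<K}\binom Ku\big(\O(K/m)\big)^u+(q+1)^Kq^{K-m}=o(1). \]
Hence, given $V$ and the types, all matchings have the same probability up to
a factor $1+o(1)$. A uniform matching is the case of a single color in
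Lemma~\ref{config}, with $\epsilon=1/r$. This gives the bound $\O(1/k)$.

The second assertion follows unless $k$ is bounded. In that case there are
boundedly many matchings, and one of them is connected, because all degrees
are positive and $K\ge V+1$.
\end{proof}

\subsection{The number of subgroups of size $n$ and rank $k$}

Since $W\le Z\le n^dW$, Theorems~\ref{concentration} and~\ref{connected} give
the following estimate.

\begin{corollary}\label{count}
We have $Z=\O(S_{n,k})$. With $y$ chosen as above, and uniformly for
$1\le k\le(r-1)n+1$,
\[ \ln S_{n,k}=k\ln\frac n{eP(y)}+(n+k)\ln\frac{(1+y)^q-1}y+\O(\ln n). \]
\end{corollary}

\section{The generation algorithm}\label{sec:algo}

\subsection{Elementary choices}

Fix a bound $B=n^{\O(1)}$ with $B\ge n^2$. An \emph{elementary choice} is
either a uniform choice among $b\le B$ outcomes, or a choice among boundedly
many outcomes with probabilities $a_u/b$, where the $a_u$ and $b\le B$ are
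integers. The \emph{information} of a run is the sum, over its elementary
choices, of $\log_2(1/p)$, where $p$ is the probability of the outcome that
occurred.

The next lemma is the interval algorithm of Han and Hoshi \cite{HH} in finite
precision. It is kept exact by repeating a choice that falls in a remainder,
as in randomness recycling \cite{Lu,DS}. We give the proof because we need a
bounded total overhead.

\begin{lemma}\label{coder}
Suppose that a procedure makes $\O(n)$ elementary choices on average, each
depending on the previous outcomes and possibly on an independent source of
randomness. These choices can be made exactly, in expected time $\O(n)$, with
an expected number of bits that exceeds the expected information by $\O(1)$.
\end{lemma}

\begin{proof}
Condition on the independent source. Regard the random bits as the digits of a
uniform real $U\in[0,1)$. We maintain an interval $J$ made of $M$ dyadic
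intervals of equal length, called units. Given the past outcomes, $U$ is
uniform in $J$. Initially $J=[0,1)$ and $M=1$.

A round goes as follows. If $M<B^2$, subdivide every unit by the power of two
lying in $[B^2,2B^2)$. Then $B^2\le M<2B^4$. Let $Q=\lfloor M/b\rfloor$, so
that $Q\ge B$. Cut $J$ into consecutive pieces of $Qa_u$ units, with $a_u=1$
for a uniform choice, and a remainder of fewer than $b$ units. Read digits
until the dyadic interval $I$ that they determine lies in one piece or in the
remainder, which becomes the new $J$. In the case of the remainder, which has
probability at most $1/B$, repeat the round. The outcome has the required law.

The interval $I$ is never shorter than a unit. So it suffices to store $M$ and
the position and length of $I$ within $J$, and these fit in words. In a
uniform choice no piece exceeds $Q$ units, and we read in one step all the
digits needed to bring $I$ down to at most $Q$ units. Other digits are read one
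at a time. More than $t$ of those are read in a round only if $U$ is within
$2^{-t}Q$ units of one of $b+2$ cut points (uniform choice), or within
$2^{-t}M$ units of one of boundedly many. This has probability $\O(2^{-t})$,
so a round takes constant expected time.

Let $J^*$ be the final interval. Given $J^*$, the real $U$ is uniform in it.
More than $t$ digits are read in all only if $U$ is within $2^{-t}$ of an
endpoint of $J^*$. The conditional expected number of digits is thus at most
\[ \sum_{t\ge0}\min(1,2^{1-t}/|J^*|)\le\log_2(1/|J^*|)+4. \]
An outcome of probability $p$ adds $\log_2(1/p)+\O(1/B)$ to $\log_2(1/|J|)$,
and a remainder adds $\O(\log n)$. The expected overhead is therefore
$4+\O(n\log n/B)$.
\end{proof}

\subsection{Drawing a profile}\label{sec:profile}

We use rejection from a piecewise constant bound on $w$. Two central profiles
belong to the same \emph{cell} if they have the same root type and the same
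value of $\lfloor L^3\sqrt{x_u}\rfloor$ for every coordinate $u$. There are
$L^{\O(1)}$ central cells. Within one of them, the set of vanishing
coordinates is constant. We split the other profiles into boundedly many
\emph{outer cells}. They are determined by the root type, by whether $N=0$, by
the first coordinate that violates centrality, and by the side on which it
does so.

\begin{lemma}\label{flat}
If $x$ and $x'$ lie in the same central cell, then $w(x')/w(x)=1+\O(L^{-2})$.
\end{lemma}

\begin{proof}
We use \eqref{poisson}. Let $f$ be a form of $\F^\pm$ with $f(x)\ne f(x')$. Its
coefficients are non-negative and bounded. By the Euclidean triangle
inequality, $\sqrt{f(x)}$ and $\sqrt{f(x')}$ are within $\O(L^{-3})$ of each
other and within $\O(L)$ of $\sqrt{\bar f}$. As $f(x)$ and $f(x')$ are distinct
integers, $\sqrt{\bar f}$ is at least of order $L^3$. Hence
$|f(x)-f(x')|=\O(L^{-3}\sqrt{\bar f})$. Between these two values, the step from
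$u-1$ to $u$ changes $\ln\pi_f$ by $\ln(\bar f/u)=\O(L/\sqrt{\bar f})$. So
$\ln\pi_f$ changes by $\O(L^{-2})$ in all. Finally
$f(x')/f(x)=1+\O(L^{-6})$, which takes care of $\theta$.
\end{proof}

For a fixed root type, each cell is the set of integer points of a polytope of
bounded dimension, described with $\O(\log n)$ bits. Barvinok's theorem
\cite{Ba} states that, in fixed dimension, the integer points of a rational
polytope can be counted in time polynomial in the size of its description. So
we can compute the cardinality $|\C|$ of a cell $\C$ in time $L^{\O(1)}$. By
binary search on the coordinates, we can find its element of any given
lexicographic index within the same bound.

In time $\O(n)$, we tabulate the factorials and powers that occur in $w$, as
floating point numbers with $\O(\log n)$ bits. Then $w(x)$ can be evaluated in
constant time with relative error $\O(n^{-4})$. Evaluate it at one point of
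each non-empty central cell. By \eqref{tail} and Lemma~\ref{flat}, this gives
$W$ within a factor $1+o(1)$. Choose a power of two $g_0$ with
$n^{-d-1}W/8\le g_0\le n^{-d-1}W$.

For an outer cell put $g_\C=g_0$. For a central cell, let $g_\C$ be $1+1/L$
times the computed value, rounded up to a multiple of $g_0$. By \eqref{tail}
and Lemma~\ref{flat}, every $x\in\C$ satisfies
$w(x)\le g_\C\le(1+\O(1/L))w(x)+g_0$. Therefore
\begin{equation}\label{envelope}
G:=\sum_\C g_\C|\C|=(1+\O(1/L))Z,\qquad G/g_0=n^{\O(1)}.
\end{equation}

To \emph{propose} a profile, choose $\C$ with probability $g_\C|\C|/G$ by
descending a balanced binary tree, then choose a uniform $x\in\C$. These are
$\O(\log n)$ elementary choices. Then \emph{accept} $x$ with probability
$w(x)/g_\C$. Altogether, $x$ is proposed and accepted with probability
$w(x)/G$.

The acceptance test is not an elementary choice. It compares $w(x)/g_\C$ with
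a separate uniform real, read digit by digit, using lazy evaluation in the
manner of \cite{DZ}. The floating point value and its error bound decide the
comparison within $3L$ digits, except with probability $\O(n^{-3})$. In that
event we compute $w(x)/g_\C$ exactly, in time $\O(n^2)$, and go on. The test
is exact, and it takes $\O(1)$ time and $\O(1)$ bits on average.

\subsection{Drawing an admissible graph}\label{sec:graph}

Given $x$, we explore a uniform color-preserving bijection, starting from the
root. At first we record only counts. As for accessible automata \cite{BN},
these suffice to decide connectedness.

In the procedure below, $v_T$ counts the undiscovered vertices of type $T$,
$p_c$ the unused arcs of class $c$, and $h_s$ the unmatched slots of color
$s$. A slot is \emph{open} if it is unmatched and its vertex has been
discovered, and $o_s$ counts the open slots of color $s$. Initially
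$o_s=[s\in T_0]$. Fix an order on $\tilde A$.

{\small\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
\textsc{Trace}$(x)$\\
\>\textbf{while} some $o_s$ is positive\\
\>\>let $s$ be the least such color\\
\>\>choose a class $c$ with probability $c_sp_c/h_s$; let $t$ be its other color\\
\>\>decrement $o_s$, $h_s$ and $p_c$\\
\>\>choose a type $T\ni t$ with probability $v_T/h_t$, or \textsf{old} with probability $o_t/h_t$\\
\>\>\textbf{if} \textsf{old}, decrement $o_t$\\
\>\>\textbf{else} decrement $v_T$, and increment $o_{t'}$ for all $t'\in T\setminus\{t\}$\\
\>\>decrement $h_t$\\
\>\textbf{return} the sequence of outcomes
\end{tabbing}}

At the moment of each choice we have $h_s=\sum_cc_sp_c$ for the first, and
$h_t=o_t+\sum_{T\ni t}v_T$ for the second, so the probabilities add up to 1.
They are the conditional probabilities that govern the exploration of a
uniform bijection, whichever open slots are involved. The diagram is connected
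if and only if the loop runs $K$ times. We then call the trace \emph{full}.

A full trace is \emph{completed} as follows.
\begin{enumerate}
\item Replay it, keeping an array of the open slots of each color. Each arc
starts from the last entry of array $s$, which is removed. At an outcome
\textsf{old}, it ends at a uniform entry of array $t$; this entry is exchanged
with the last one and removed. At an outcome $T$, it ends at a new vertex,
whose other slots are appended to their arrays. This orders and orients the
arcs.
\item Share $i$ among the $K$ arcs, and $j$ among the $N$ arcs of level 3, by
uniform compositions with non-negative parts. Each is a uniform arrangement of
stars and bars, drawn one symbol at a time.
\item Choose the letters of the stems uniformly, as in the proof of
Lemma~\ref{stems}, and write out the graph.
\end{enumerate}
The trace and its completion take time $\O(n)$ and use $\O(n)$ elementary
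choices. Here is the whole algorithm.

{\small\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
\textsc{RandomSubgroup}$(n,k)$\\
\>compute the tables, the cells and the numbers $g_\C$\\
\>\textbf{repeat}\\
\>\>propose a profile $x$ and run the acceptance test\\
\>\>\textbf{if} $x$ is accepted, run \textsc{Trace}$(x)$\\
\>\textbf{until} a full trace is obtained\\
\>\textbf{return} its completion
\end{tabbing}}

\begin{lemma}\label{uniform}
Given $x$, every full trace together with a completion has probability
$1/w(x)$. A trial returns each subgroup of size $n$ and rank $k$ with
probability $1/G$.
\end{lemma}

\begin{proof}
Along a full trace all counters decrease to $0$. The denominators of the
probabilities multiply to $\prod h_s!$. The numerators multiply to
$2^{N'}\prod p_c!\prod v_T!$ times the values of $o_t$ at the outcomes
\textsf{old}. Step 1 of the completion cancels these last factors. Steps 2
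and 3 supply the reciprocals of the remaining factors of $w(x)$.

The output is an admissible graph with $n$ vertices and $m$ edges. Conversely,
the exploration of step 1 can be run on any such graph, and it depends only on
the isomorphism class of the rooted graph. It orients the arcs, and so it
determines a profile, a full trace and a completion. These are the only ones
that produce the graph. Its probability is thus $(w(x)/G)\cdot(1/w(x))$.
\end{proof}

\subsection{Complexity}\label{sec:complexity}

\begin{proof}[Proof of Theorem~\ref{main} for a prescribed rank]
The output is uniform by Lemma~\ref{uniform}. A trial succeeds with probability
$S_{n,k}/G$, which is bounded away from $0$ by \eqref{envelope} and
Corollary~\ref{count}. So there are $\O(1)$ trials on average. We make all
elementary choices, across all trials, with a single instance of
Lemma~\ref{coder}. The expected time is $\O(n)$, and the acceptance tests use
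$\O(1)$ bits on average. It remains to bound the expected information.

In the successful trial, the proposal has information $\log_2(G/g_\C)$, and
the trace and its completion have information $\log_2w(x)$. As $w(x)\le g_\C$,
the total is at most
\[ \log_2G=\log_2S_{n,k}+\O(1). \]
Since the trials are independent and $\O(1)$ in number on average, it is now
enough to show that a single trial loses $\O(1)$ information on average
through failure.

By \eqref{envelope}, the acceptance test fails with probability $\O(1/L)$, and
the information then spent is at most $\log_2(G/g_0)=\O(L)$. This contributes
$\O(1)$.

Let $\mathcal X$ be the set of pairs $\chi$ formed by a profile and a trace that
is not full. Let $\Prob(\chi)$ be the probability that a trial ends with
$\chi$. The information then spent is at most $\log_2(1/\Prob(\chi))$, and
$\Prob(\mathcal X)=\O(1/k)$ by Theorem~\ref{connected}.

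Put $i'=i\,[N\ge1]$. The pair $\chi$ is determined by $i'$, the root type, the
$v_T$, the $p_c$ and the trace. Apart from $i'$, there are $2^{\O(k)}$
possibilities. So for a suitable constant $C$, the function $\lambda=Ck+i'$
satisfies $\sum_\chi2^{-\lambda(\chi)}\le1$. Applying $\log_2u\le u$ to
$u=2^{-\lambda(\chi)}/\Prob(\chi)$ gives
\begin{equation}\label{gibbs}
\sum_{\chi\in\mathcal X}\Prob(\chi)\log_2\frac1{\Prob(\chi)}
\le1+\sum_{\chi\in\mathcal X}\Prob(\chi)\lambda(\chi).
\end{equation}
Let $x$ be a profile with $i'=u\ge1$. Replacing $(i,j)$ by $(0,j+2u)$ gives a
profile $x'$, and this map is injective for fixed $u$. By
Proposition~\ref{weight},
\[ w(x)/w(x')\le\binom{K+u-1}uq^{-2u}\le2^{3k}(2/9)^u. \]
So for $u\ge3k$, a profile with $i'=u$ is accepted with probability at most
$(4/9)^u$. The right-hand side of \eqref{gibbs} is therefore at most
\[ 1+(C+3)\,k\,\Prob(\mathcal X)+\sum_{u\ge3k}u(4/9)^u=\O(1). \qedhere \]
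\end{proof}

\section{Subgroups of unspecified rank}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{main} for an unspecified rank]
We now take the profiles of all ranks together, and we let $W$ and $Z$ be their
maximal and total weight. Summing Corollary~\ref{count} over $k$ gives
$Z=\O(S_n)$. The profile of the finite index subgroups has weight
$n!^r/(n-1)!$, so $W\ge n!^r/(n-1)!$.

Let $x$ be a profile with $m=rn-t$ edges. Label the non-root vertices of the
graphs of profile $x$ in all possible ways. Each labeled graph arises from at
most $V!$ filled diagrams with a labeling. So $(n-1)!\,w(x)$ is at most the
number of $r$-tuples of partial injections of an $n$-set with $t$ undefined
values in all. There are $n!\binom nu/u!\le n!\,n^u/u!^2$ partial injections
with $u$ undefined values. Hence, for $t\ge1$,
\[ \frac{w(x)}W\le n^t\sum_{u_1+\dots+u_r=t}\ \prod_a\frac1{u_a!^2}
   \le n^t\Big(\frac{r^t}{t!}\Big)^2\le\Big(\frac{e^2r^2n}{t^2}\Big)^t. \]
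For $t>n^{2/3}$, this is smaller than any fixed power of $1/n$.

Build the cells of Section~\ref{sec:profile} for each rank with $t\le n^{2/3}$.
This takes time $n^{2/3}L^{\O(1)}=o(n)$. The remaining profiles form boundedly
many further outer cells, in which $k$ is treated as the variable $K-V$. Define
$g_0$ from the new $W$, and the $g_\C$ as before. Then \eqref{envelope} still
holds, and Lemma~\ref{uniform} shows that the output is uniform among all
subgroups of size $n$.

The analysis of Section~\ref{sec:complexity} changes in one place only. We have
$\Prob(\mathcal X)=\O(1/n)$, because the rank is of order $n$ except with
probability $\O(1/n)$. Moreover $|\mathcal X|\le2^{Cn}$ for a constant $C$, so
we may take $\lambda=Cn$ in \eqref{gibbs}.
\end{proof}

\begin{remark}
If the rank is free and random bits are not a concern, a much simpler method
achieves linear time on words. It is a routine use of rejection for a unimodal
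law \cite{De86}, and we claim no priority for it.

Let $a_u=\binom nu/u!$. The ratio $a_{u+1}/a_u=(n-u)/(u+1)^2$ decreases; let
$u_0$ be a mode. Draw a uniform target in $\{0,\dots,n\}$ and walk towards it
from $u_0$, surviving a step from $u$ to $u'$ with probability $a_{u'}/a_u$.
Repeat until a target is reached. With $\sigma=\sum_ua_u/a_{u_0}$, an attempt
takes expected time $\O(\sigma)$ and succeeds with probability $\sigma/(n+1)$.
So in expected time $\O(n)$ we obtain $u$ with probability proportional to
$a_u$. Erasing $u$ uniformly chosen values of a uniform permutation then gives a
uniform partial injection. This can replace the recursive method in
\cite{BNW}, since $r$ uniform partial injections form an admissible graph with
probability tending to 1 \cite[Corollary~2.7]{BNW}.
\end{remark}

\section{Some questions}

Our constants depend on $r$, and they are large. The dimension of a profile is
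exponential in $r$, and the number of cells is a high power of $\log n$. As it
stands, the algorithm of Section~\ref{sec:algo} is therefore not a practical
one. Is there a sampler for prescribed size and rank whose expected time is $n$
times a polynomial in $r$?

Knuth and Yao \cite{KY} showed that, if time is disregarded, any finite
distribution can be sampled with fewer than 2 bits more than its entropy on
average. We do not know whether the constant in Theorem~\ref{main} can be
brought down to 2 in linear time.

Finally, Corollary~\ref{count} leaves a polynomial factor undetermined. As
$S_{n,k}=(1-\O(1/k))Z$, an asymptotic equivalent for $k\to\infty$ amounts to a
local limit theorem for the weights \eqref{poisson}.

\end{document}
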